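\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Qlbar}{\overline{\mathbb Q}_\ell}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bG}{\mathbf G}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}

\begin{document}

\title[Pointless threefolds and local systems]{Pointless threefolds and local systems not coming from abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

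\begin{abstract}
Brommer-Wierig and Lam showed that a sufficiently punctured curve over a finite field carries a local system of geometric origin that is not generated by an abelian scheme. We give a short proof, uniform in the characteristic, by applying the Picard--Lefschetz formula to a pencil through a threefold without rational points. It needs no $p$-adic cohomology and no determination of a monodromy group, and it shows that a single puncture, placed anywhere, is enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}
Let $X$ be a smooth connected curve over a finite field $\F_q$ of characteristic $p$, and fix a prime $\ell\neq p$. By a local system we mean a lisse $\Qlbar$-sheaf. A local system $\cA$ on $X$ generates a Tannakian category $\langle\cA\rangle$, whose objects are the subquotients of finite direct sums of the sheaves $\cA^{\otimes m}\otimes(\cA^\vee)^{\otimes n}$. The sheaves $\rR^ig_*\Qlbar$ for smooth proper $g\colon W\to X$, and everything they generate, are said to be \emph{of geometric origin}. Following \cite{BL}, we single out those for which abelian schemes suffice.

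\begin{defn}
A local system on $X$ \emph{comes from a family of abelian varieties} if it lies in $\langle\rR^1f_*\Qlbar\rangle$ for some abelian scheme $f\colon A\to X$.
\end{defn}

\begin{thm}\label{thm:main}
Let $C$ be a smooth projective curve over $\F_q$, and let $S$ be any nonempty finite set of closed points of $C$. There is a smooth projective morphism $g\colon W\to C\setminus S$ such that, for every $\ell\neq p$, the local system $\rR^3g_*\Qlbar$ does not come from a family of abelian varieties over $C\setminus S$.
\end{thm}

This contains the main theorem of Brommer-Wierig and Lam \cite[Thm.~1.1.2]{BL}, which provides a local system of geometric origin with this property for \emph{some} finite set $S$. Our purpose is to simplify its proof.

\subsection{Discussions: comparison with earlier work}
Over $\mathbb C$, Deligne \cite[\S 7.6]{K3} observed that some varieties have Hodge structures which abelian varieties cannot generate. Brommer-Wierig and Lam found an obstruction that works over $\F_q$: an abelian scheme constrains the Frobenius eigenvalues on the Lie algebra of the monodromy group \cite[Prop.~3.1.2]{BL}. We keep this idea of theirs, and reprove it in a few lines as Proposition~\ref{prop:criterion}.

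The difficulty lies in violating the constraint. In \cite{BL} this is done by finding the whole geometric monodromy Lie algebra, and all of its generic slopes, for a piece of the cohomology of the Dwork family. The Lie algebra comes from a theorem of Katz \cite{Katz}. The slopes come from Yu's theorem on generic ordinarity \cite{Yu}, the comparison with crystalline cohomology \cite{KM}, the structure of ordinary $F$-crystals, and a computation of Hodge numbers. Characteristic $5$ requires a second example, taken from \cite{DK}.

We use none of these inputs. One vanishing cycle takes the place of the monodromy group, and an equation with no solutions takes the place of the slope computation. What we quote is the trace formula and the basic theory of Lefschetz pencils, recalled in \S\ref{sec:pencils}. In particular, we need neither the conjugacy of vanishing cycles, nor any theorem on large monodromy, nor the theory of weights. The price is that our local systems have large rank, whereas those of \cite{BL} are explicit and have rank at most four.

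Since $S$ is arbitrary, Theorem~\ref{thm:main} also answers \cite[Question~1.2.1]{BL} for affine curves. We do not treat the remaining case of that question, that of projective curves of genus at least two.

Two further ideas are borrowed. Katz \cite[Exp.~XXI, XXII]{SGA7} used congruences for numbers of points to find Frobenius eigenvalues on vanishing cohomology that are not divisible by $q$, in order to bound its coniveau. The \'etale map to the affine line in \S\ref{sec:general} is a well-known trick attributed to Abhyankar; see \cite{Ked}.

\subsection{Sketch of proof}
Let $Z\subset\PP^4$ be a smooth hypersurface over a finite field $\F_Q$. Place $Z$ in a Lefschetz pencil, and let $\fg$ be the monodromy Lie algebra of $\rH^3$ in this family. A Frobenius eigenvector in $\rH^3(Z)$, with eigenvalue $\alpha$, pairs nontrivially with some vanishing cycle. By the Picard--Lefschetz formula, this makes $\alpha^2/Q^3$ an eigenvalue of inverse Frobenius on $\fg$.

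If the local system comes from abelian varieties, then such an eigenvalue becomes an algebraic integer when multiplied by $Q$. Hence $Q$ divides every $\alpha$, and the trace formula gives
\[
\#Z(\F_Q)\equiv 1\pmod Q.
\]
It is therefore enough to start from a hypersurface with no rational point. A pullback followed by a finite \'etale pushforward then moves the example to any affine curve.

\subsection{Notation}
Finite fields are taken inside a fixed algebraic closure $\Fpbar$. Curves are smooth and connected, but need not be geometrically connected. For a variety $Z$ over a finite field, $\rH^i(Z)$ stands for $\rH^i_{\textnormal{\'et}}(Z_{\Fpbar},\Qlbar)$. If $x$ is a closed point of a curve $X$, then $q_x$ is the size of its residue field, $\bar x$ is a geometric point above it, and $F_x\in\pi_1(X,\bar x)$ is the geometric Frobenius.

\section{Reminder on monodromy and Lefschetz pencils}

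\subsection{Monodromy Lie algebras}\label{sec:monodromy}
For a local system $\cE$ on a curve $X$, let $\bG_\cE$ be the Zariski closure of the image of the arithmetic fundamental group $\pi_1(X,\bar x)$ in $\mathrm{GL}(\cE_{\bar x})$. Let $\fg_\cE\subset\mathrm{End}(\cE_{\bar x})$ be its Lie algebra, on which $\pi_1(X,\bar x)$ acts by conjugation.

Suppose that $\cE\in\langle\cA\rangle$. In an algebraic representation of $\bG_\cA$, every $\pi_1$-stable subspace is $\bG_\cA$-stable. So $\pi_1(X,\bar x)$ acts on $\cE_{\bar x}$ through a homomorphism of algebraic groups $\bG_\cA\to\bG_\cE$, whose image is closed and dense. As $\Qlbar$ has characteristic zero, we obtain a $\pi_1$-equivariant surjection $\fg_\cA\twoheadrightarrow\fg_\cE$.

\subsection{Hypersurfaces in \texorpdfstring{$\PP^4$}{P4} and their pencils}\label{sec:pencils}
Let $Z=\{P_0=0\}\subset\PP^4$ be a smooth hypersurface over $\F_Q$. Put $V=\rH^3(Z)$, and let $F$ be the geometric $Q$-Frobenius on $V$. Cup product gives a nondegenerate alternating form on $V$ with
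\begin{equation}\label{eq:duality}
(Fv,Fw)=Q^3(v,w).
\end{equation}
By weak Lefschetz and Poincar\'e duality, the cohomology of $Z$ in the other degrees is that of $\PP^3$. The trace formula \cite[(1.5.1)]{WeilI} thus reads
\begin{equation}\label{eq:trace}
\#Z(\F_Q)=1+Q+Q^2+Q^3-\mathrm{tr}(F\mid V).
\end{equation}

Let $P_\infty$ be a second form of the same degree, defined over a finite extension $k$ of $\F_Q$. The hypersurfaces $Y_t=\{P_0+tP_\infty=0\}$, for $t\in\PP^1$, form a \emph{Lefschetz pencil} if, over $\Fpbar$, the base locus $\{P_0=P_\infty=0\}$ is a smooth surface and every singular $Y_t$ has just one singular point, which is a node. Here a \emph{node} is a double point whose projectivized tangent cone is a smooth quadric in $\PP^3$.

Given such a pencil, let $U\subset\A^1_k$ be the open set where $Y_t$ is smooth, and let $\pi\colon Y\to U$ be the resulting family. Then $0\in U$, and $V$ is the stalk of $\rR^3\pi_*\Qlbar$ at $\bar0$. Each singular member gives, after a choice of path, a \emph{vanishing cycle} $\delta\in V$. We use the following two classical facts. They hold for all $p$, including $p=2$, because the fibers have odd dimension.
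\begin{enumerate}
\item[(L1)] \emph{The Picard--Lefschetz formula} (\cite[Exp.~XV]{SGA7}, \cite[\S 4 and (5.8)]{WeilI}). For every vanishing cycle $\delta$ there is a scalar $c\neq0$ such that $w\mapsto w+c\,(w,\delta)\delta$ lies in the image of $\pi_1(U,\bar0)$ in $\mathrm{GL}(V)$.
\item[(L2)] \emph{The vanishing cycles span $V$.} Indeed, $V$ is the sum of their span and the image of $\rH^3(\PP^4)=0$ \cite[Cor.~4.3.9]{WeilII}.\footnote{This case does not depend on weights or on hard Lefschetz. Let $\bar\pi\colon\overline Y\to\PP^1$ be the whole pencil over $\Fpbar$. By \cite[(5.8)]{WeilI}, the orthogonal complement of the vanishing cycles is $\rH^0(\PP^1,\rR^3\bar\pi_*\Qlbar)$, and $\rR^2\bar\pi_*\Qlbar$ is constant, spanned by the hyperplane class $h$. The Leray differential from this $\rH^0$ to the line $\rH^2(\PP^1,\rR^2\bar\pi_*\Qlbar)$ is zero, since $h\cdot[Y_0]\neq0$ in $\rH^4(\overline Y)$. So the orthogonal complement is a quotient of $\rH^3(\overline Y)$, which vanishes by weak Lefschetz for the smooth ample divisor $\overline Y\subset\PP^4\times\PP^1$.}
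\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The criterion}
The following is the criterion of \cite{BL}, phrased with algebraic integers instead of slopes.

\begin{prop}\label{prop:criterion}
Let $\cE$ be a local system on a curve $X$ which comes from a family of abelian varieties, and let $x\in X$ be a closed point. If $\mu$ is an eigenvalue of the map $N\mapsto F_x^{-1}NF_x$ on $\fg_\cE$, then $q_x\mu$ is an algebraic integer.
\end{prop}

\begin{proof}
Say $\cE\in\langle\rR^1f_*\Qlbar\rangle$ for an abelian scheme $f\colon A\to X$. By \S\ref{sec:monodromy}, the representation $\fg_\cE$ is a subquotient of $\mathrm{End}(\rH^1(A_x))$. Hence $\mu=\beta/\gamma$, where $\beta$ and $\gamma$ are eigenvalues of $F_x$ on $\rH^1(A_x)$. The operators $F_x$ and $q_xF_x^{-1}$ are induced by endomorphisms of $A_x$, namely Frobenius and Verschiebung, so their eigenvalues are algebraic integers. Thus $q_x\mu=\beta\cdot(q_x/\gamma)$ is an algebraic integer.
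\end{proof}

\subsection{A pencil through a pointless threefold}
Put $Q=q^5$ and $d=Q-1$, and choose a basis $a_0,\dots,a_4$ of $\F_Q$ over $\F_q$. Let $Z\subset\PP^4_{\F_Q}$ be the diagonal hypersurface defined by
\[
P_0=a_0T_0^{d}+a_1T_1^{d}+\dots+a_4T_4^{d}.
\]

\begin{lem}\label{lem:pointless}
The hypersurface $Z$ is smooth, and $Z(\F_Q)=\emptyset$.
\end{lem}

\begin{proof}
It is smooth because $p\nmid d$ and no $a_i$ is zero. Every element of $\F_Q^\times$ has $d$-th power $1$. So the value of $P_0$ at a nonzero vector of $\F_Q^5$ is the sum of a nonempty subset of the basis, which is not zero.
\end{proof}

The next lemma is the usual dimension count for Lefschetz pencils (compare \cite[Exp.~XVII]{SGA7}), with one member held fixed.

\begin{lem}\label{lem:pencil}
For a general form $P_\infty$ of degree $d$ over $\Fpbar$, the pencil $P_0+tP_\infty$ is a Lefschetz pencil.
\end{lem}

\begin{proof}
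The base locus is a smooth surface by Bertini's theorem on $Z$. Let $\PP^M$ be the space of hypersurfaces of degree $d$. A hypersurface is singular at $(1:0:0:0:0)$ exactly when the coefficients of the five monomials $T_0^{d-1}T_i$ vanish. That this singularity is not a node is a further closed condition, which is nontrivial because the quadric $T_1T_2+T_3T_4=0$ in $\PP^3$ is smooth. Likewise, being singular at both $(1:0:0:0:0)$ and $(0:1:0:0:0)$ means the vanishing of ten coefficients, which are distinct since $d\geq3$.

Now let the points vary. The hypersurfaces having a singularity other than a node have codimension at least $6-4=2$. Those having two or more singular points have codimension at least $10-8=2$. The closure $B$ of these two loci consists of singular hypersurfaces, so $Z\notin B$. The lines joining $Z$ to $B$ sweep out a subset of $\PP^M$ of dimension at most $M-1$. For $P_\infty$ outside this subset, the pencil misses $B$.
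\end{proof}

Fix such a $P_\infty$ and a finite field $k\supset\F_Q$ containing its coefficients. We use the notation $V$, $F$ and $\pi\colon Y\to U$ of \S\ref{sec:pencils}, and set
\[
\cE=\rR^3\pi_*\Qlbar .
\]

\subsection{The pencil violates Proposition~\ref{prop:criterion}}
We treat $\cE$ and its finite pullbacks at the same time.

\begin{prop}\label{prop:violate}
Let $X'$ be a curve and $b\colon X'\to U$ a finite surjective morphism. Then $b^*\cE$ does not come from a family of abelian varieties.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pointless} and \eqref{eq:trace}, the number $\mathrm{tr}(F\mid V)/Q$ is rational but not an integer. So $F$ has an eigenvalue $\alpha$ for which $\alpha/Q$ is not an algebraic integer. Choose $v\neq0$ with $Fv=\alpha v$. By (L2), there is a vanishing cycle $\delta$ with $(v,\delta)\neq0$.

Pick a point $x\in X'$ above $0\in U$ and write $q_x=Q^r$. The stalk of $b^*\cE$ at $\bar x$ is $V$, and $F_x$ acts on it as $F^r$. Write $\fg=\fg_{b^*\cE}\subset\mathrm{End}(V)$.

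The endomorphism $N_\delta\colon w\mapsto(w,\delta)\delta$ has square zero, and it belongs to $\fg$. Indeed, the image of $\pi_1(X',\bar x)$ has finite index in $\pi_1(U,\bar0)$. By (L1), the group $\bG_{b^*\cE}$ therefore contains $(1+cN_\delta)^n=1+ncN_\delta$ for infinitely many integers $n$. Being Zariski closed, it contains all of $1+\Qlbar N_\delta$.

Consider the linear form
\[
\lambda\colon\fg\to\Qlbar,\qquad\lambda(N)=(Nv,v).
\]
It is nonzero, since $\lambda(N_\delta)=-(v,\delta)^2$. By \eqref{eq:duality}, every $N\in\fg$ satisfies
\[
\lambda(F^{-r}NF^r)=Q^{-3r}(NF^rv,F^rv)=(\alpha^2/Q^3)^r\,\lambda(N).
\]
Hence $\mu=(\alpha^2/Q^3)^r$ is an eigenvalue of $N\mapsto F_x^{-1}NF_x$ on $\fg$. But
\[
q_x\mu=(\alpha/Q)^{2r}
\]
is not an algebraic integer, by the choice of $\alpha$. We conclude by Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{General case}\label{sec:general}
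It remains to move $\cE$ to the given curve and the given ground field.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $U=\operatorname{Spec}k[t,1/D]$ with $D\in k[t]$. The rational function $t+D^{-p}$ has derivative $1$, and its poles are exactly the points of $\PP^1_k\setminus U$. It thus defines a finite \'etale map $U\to\A^1_k$, which we compose with the finite \'etale map $\A^1_k\to\A^1_{\F_q}$. As $S$ is nonempty, the curve $X=C\setminus S$ is affine, and Noether normalization gives a finite surjective map $X\to\A^1_{\F_q}$.

Let $X'$ be a connected component of $X\times_{\A^1_{\F_q}}U$. The projection $a\colon X'\to X$ is finite \'etale, so $X'$ is a curve. The projection $b\colon X'\to U$ is finite, hence surjective. The composite
\[
g\colon W=Y\times_UX'\longrightarrow X'\xrightarrow{\ a\ }X
\]
is smooth and projective, and does not depend on $\ell$. By proper base change, $\cF=\rR^3g_*\Qlbar$ is isomorphic to $a_*b^*\cE$, so adjunction gives a surjection $a^*\cF\twoheadrightarrow b^*\cE$. If $\cF$ came from an abelian scheme $A\to X$, then $a^*\cF$ and its quotient $b^*\cE$ would come from $A\times_XX'$. This contradicts Proposition~\ref{prop:violate}.
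\end{proof}

\begin{rmk}
As with the example of \cite{BL}, the conclusion persists on every dense open subset of $X$. To see this, it suffices to extend Proposition~\ref{prop:criterion} to the case where $A$ is only given over the function field. Replace $\pi_1$ by the absolute Galois group of that field, and $F_x$ by a Frobenius element of a decomposition group at $x$. By the semistable reduction theorem \cite[Exp.~IX]{SGA7}, its eigenvalues $\beta$ on the first cohomology of $A$ still have the property that $\beta$ and $q_x/\beta$ are algebraic integers. The rest of the proof is unchanged.
\end{rmk}

\end{document}
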